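\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\title{On iterated fans and the graphs that can be encoded in treewidth $k$}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Treebandwidth, topological minors, first-order transductions, treewidth}
\ccsdesc[500]{Mathematics of computing~Graph theory}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{opquestion}{Open question}

\DeclareMathOperator{\tbw}{\mathsf{tbw}}
\DeclareMathOperator{\stbw}{\mathsf{stbw}}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
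\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\re}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $k$, which classes of graphs are first-order transductions of the graphs of treewidth at most $k$. For classes without large bicliques there are two obstructions, both topological minors: the wall, and many disjoint copies of a $k$-fold iterated fan. We prove a similar theorem for simple treewidth $k$, which covers outerplanar graphs and planar $3$-trees, and we extend both theorems to arbitrary classes.

These results come from a hierarchy of layout parameters whose first member is treebandwidth. We give a grid theorem and an FPT approximation algorithm for every parameter of the hierarchy.
\end{abstract}

\section{Introduction}

A graph has small bandwidth when its vertices can be placed along a path so that all edges are short. Jacob, Lochet, and Paul~\cite{JLP} studied the parameter obtained when the path becomes a rooted tree. Each edge must then join a vertex to one of its ancestors, and the \emph{treebandwidth} $\tbw(G)$ is the best achievable bound on the distance between the two. They proved that treebandwidth is bounded exactly when a wall and a fan are excluded as topological minors.

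Trees are the first level of the treewidth hierarchy, and the definition makes sense at every level. A \emph{$k$-layout} of $G$ is an acyclic digraph $D$ with $V(G)\subseteq V(D)$, with out-degrees at most $k$, and whose underlying graph has treewidth at most $k$. Its \emph{bandwidth} is the least $d$ such that the ends of every edge of $G$ are joined by a directed path of length at most $d$, in one direction or the other. We write $\tbw_k(G)$ for the minimum bandwidth of a $k$-layout of $G$. A $1$-layout is a rooted forest, whose additional nodes can be bypassed, so $\tbw_1=\tbw$. For $k\geq2$, we define $\stbw_k$ by using simple treewidth in place of treewidth. The graphs of simple treewidth at most $2$ are the outerplanar graphs, and those of simple treewidth at most $3$ are the subgraphs of planar $3$-trees~\cite{KU,BDJM}.

The main reason to consider these parameters comes from logic. A class $\cC$ is a \emph{transduction} of a class $\cH$ if a fixed first-order formula defines each graph of $\cC$ inside some coloured graph of $\cH$. For sparse classes, being a transduction of paths amounts to having bounded bandwidth, up to a bounded perturbation~\cite{NOS,BNOS}. We will see that $\tbw_k$ plays the same role for treewidth $k$. The following questions therefore have a common answer.

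\begin{question}
What forces $\tbw_k$ to be large? Which classes are transductions of the graphs of treewidth at most $k$?
\end{question}

\paragraph*{Main contributions}

We first describe the obstructions. A \emph{gadget} is a connected graph with a \emph{root} vertex and a nonempty set of \emph{exits}, which are other vertices, each of degree one. We use two operations.
\begin{itemize}
\item The \emph{composition} $X\circ X'$ identifies each exit of $X$ with the root of a new copy of $X'$. Its root is that of $X$, and its exits are those of the copies. We write $X^m$ for the composition of $m$ factors equal to $X$.
\item The gadget $\cone(X)$ is obtained by adding a new root adjacent to all exits of $X$, and a new pendant vertex at each exit of $X$. These pendant vertices are the new exits.
\end{itemize}
The gadget $\bF_{1,m}$ consists of a path $p_1q_1\dots p_mq_m$, a root adjacent to every $p_i$, and one exit attached to every $q_i$. The gadget $\bB_{1,m}=\bB_1$ consists of a root adjacent to two exits. We set
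\[
\bF_{k+1,m}=\cone\big((\bF_{k,m})^m\big),\qquad \bB_{k+1,m}=\cone\big((\bB_{k,m})^m\big).
\]
Deleting the exits of these gadgets gives the graphs $F_{k,m}$, which we call \emph{iterated fans}, and $B_{k,m}$. Thus $F_{1,m}$ contains a subdivided $m$-fan and is contained in the $2m$-fan. The graph $B_{2,m}$ is a complete binary tree with one more vertex adjacent to its leaves.

A \emph{$d$-model} of $G$ in $H$ assigns to each vertex $v$ of $G$ a set $\eta(v)\subseteq V(H)$ inducing a connected subgraph of diameter at most $d$. Each vertex of $H$ lies in at most $d$ of these sets, and the sets of adjacent vertices intersect or are joined by an edge. In other words, $G$ is a congested shallow minor of $H$.

\begin{theorem}\label{thm:obs}
Let $k\geq1$. For a class $\cC$ of graphs, the following are equivalent:
\begin{description}
\item[(i)] $\tbw_k$ is bounded on $\cC$;
\item[(ii)] for some $d$, every graph of $\cC$ has a $d$-model in a graph of treewidth at most $k$;
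\item[(iii)] for some $m$, the graphs of $\cC$ exclude the $m$-wall and $F_{k,m}$ as topological minors.
\end{description}
For $k\geq2$, the same holds with $\stbw_k$, simple treewidth, and $B_{k,m}$.
\end{theorem}

The equivalence of (i) and (iii) for $k=1$ is the obstruction theorem of~\cite{JLP}. We deduce a characterisation of each level of the treewidth hierarchy under transductions. A class is \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph, and $mX$ is the disjoint union of $m$ copies of $X$.

\begin{theorem}\label{thm:sparse}
Let $k\geq1$. For a weakly sparse class $\cC$, the following are equivalent:
\begin{description}
\item[(i)] $\cC$ is a transduction of the graphs of treewidth at most $k$;
\item[(ii)] for some $d$, every $G\in\cC$ has a set $X$ of at most $d$ vertices with $\tbw_k(G-X)\leq d$;
\item[(iii)] for some $m$, the graphs of $\cC$ exclude the $m$-wall and $mF_{k,m}$ as topological minors.
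\end{description}
For $k\geq2$, the same holds with simple treewidth, $\stbw_k$, and $B_{k,m}$.
\end{theorem}

A first-order formula cannot follow a long subdivided edge, so it is not clear in advance that (i) should be preserved under topological minors. The corresponding statement for transductions of paths is false, because subdividing edges can bring bandwidth down from arbitrarily large to bounded~\cite{CS}.

Together with known sparsification results, \cref{thm:sparse} settles the question for all classes.

\begin{theorem}\label{thm:dense}
Let $k\geq1$. A class of graphs is a transduction of the graphs of treewidth at most $k$ if and only if it has bounded cliquewidth, does not transduce the half-graphs, and does not transduce a class containing a subdivision of $mF_{k,m}$ for every $m$.

For $k\geq2$, the same holds with simple treewidth and $B_{k,m}$.
\end{theorem}

The proof of \cref{thm:obs} is constructive.

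\begin{theorem}\label{thm:algo}
There are computable functions $f,g$ and an algorithm with the following behaviour. On input $G,k,d$, it runs in time $f(k,d)\cdot|V(G)|^{O(1)}$, and it returns a $k$-layout of $G$ of bandwidth at most $g(k,d)$ or correctly reports that $\tbw_k(G)>d$. The same holds for $\stbw_k$.
\end{theorem}

\paragraph*{Related literature}

\subparagraph{Obstructions to layouts.}
Ding and Oporowski~\cite{DO} characterised bounded tree-partition-width by four topological minors. Two of them, the wall and the fan, are the obstructions to treebandwidth~\cite{JLP}. For bandwidth, Chudnovsky, Lokshtanov, and Nevo~\cite{CLN} showed that the obstructions are subtrees, which answered a question of Chung and Seymour~\cite{CS}. In all these results the host is a tree or a path.

\subparagraph{The treewidth hierarchy under transductions.}
With monadic second-order formulas, trees already produce every class of bounded treewidth~\cite{CE}. The first-order quasi-order is much finer. Its systematic study was begun by Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez, and Siebertz~\cite{NOS,BNOS}. They described the transductions of some classes of trees, among them paths, and showed that planar graphs transduce every class of bounded pathwidth. The transductions of classes of bounded treewidth, with no control on the bound, were characterised in~\cite{NOPRS}. Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GGJPT} related sparse transductions to congested shallow minors. They deduced, by comparing weak colouring numbers, that treewidth $k$ does not transduce treewidth $k+1$. This comparison gives a necessary condition for belonging to a level. \Cref{thm:sparse,thm:dense} give explicit obstructions whose absence is also sufficient.

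\subparagraph{Origin of the methods.}
Alternating tree-like compositions with the addition of an apex is the method behind the lower bounds on weak colouring numbers in~\cite{GKRSS,JM}. Our obstructions are versions of such constructions adapted to topological minors. We strengthen our induction to an arbitrary family of connected subgraphs, and hit this family by a set whose remaining components have small neighbourhoods. This idea comes from the work on rich minor models in~\cite{DHH,HLMR}. In particular, Hodor, La, Micek, and Rambaud~\cite{HLMR} use it with an apex recursion to determine colouring numbers of minor-closed classes. Our two base cases are close to the rooted treedepth and rooted pathwidth of~\cite{apex}; the former is also used in~\cite{JLP}. Our lower bound uses the classical layering of chordal graphs, see~\cite{KP,BDJM}.

\paragraph*{Organisation of the paper}

In \cref{sec:operators}, we replace the obstructions by operators on families of connected sets. In \cref{sec:structure}, we build layouts when these operators produce nothing. In \cref{sec:lower}, we show that they produce nothing in graphs that have a model in a suitable host. In \cref{sec:coro}, we deduce \cref{thm:obs,thm:sparse,thm:dense}. In \cref{sec:algo}, we prove \cref{thm:algo}.

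\section{Preliminaries}

\subsection{Notation and terminology}

Graphs are finite and simple. A set $W\subseteq V(G)$ is \emph{connected} if it is nonempty and $G[W]$ is connected. The components of $W$ are the vertex sets of the components of $G[W]$, and $N(W)$ is the set of vertices outside $W$ with a neighbour in $W$. The \emph{$m$-fan} is a path on $m$ vertices together with a universal vertex. The graph $K^*_{k,3}$ is a clique of size $k$ completely joined to three independent vertices. A class has bounded treewidth if and only if it excludes some wall as a topological minor~\cite{RS}.

Let $a,b,c$ be vertices of a connected set $W$, not necessarily distinct. A \emph{tripod} for $a,b,c$ in $W$ consists of three paths of $G[W]$, possibly trivial, that go from a common \emph{centre} to $a,b,c$ and are otherwise disjoint. One is obtained from an $a$-$b$ path and a shortest path from $c$ to it.

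\subsection{Tree decompositions}

Let $\cT_k$ be the class of graphs of treewidth at most $k$. Let $\cS_k$ be the class of graphs of \emph{simple treewidth} at most $k$. These are the graphs with a tree decomposition of width at most $k$ in which every set of $k$ vertices lies in at most two bags. The \emph{host classes} are $\cT_k$ for $k\geq1$ and $\cS_k$ for $k\geq2$. We freely use the Helly property of subtrees of a tree.

\begin{lemma}\label{lem:hosts}
Each host class is closed under subgraphs, disjoint unions, and adding an edge between two components. Adding a universal vertex maps $\cT_k$ into $\cT_{k+1}$, and $\cS_k$ into $\cS_{k+1}$. Every graph of $\cT_k$ is a subgraph of a chordal graph with no $K_{k+2}$ minor. Every graph of $\cS_k$ is a subgraph of a chordal graph with no $K_{k+2}$ minor and no $K^*_{k,3}$ minor.
\end{lemma}

\begin{proof}
Decompositions can be restricted to subgraphs. The decompositions of two disjoint graphs can be joined directly, or through a new bag holding the ends of a new edge. A universal vertex can be added to all bags. Turning all bags into cliques gives a chordal graph with the same decomposition, and this graph has no $K_{k+2}$ minor.

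In the case of $\cS_k$, suppose that $A_1,\dots,A_k,X_1,X_2,X_3$ are the branch sets of a $K^*_{k,3}$ minor. For each $i$, some node $t_i$ has a bag meeting $A_1,\dots,A_k,X_i$. This bag consists of one vertex from each of these sets, so the $t_i$ are distinct. Call \emph{transversal} a set of $k$ vertices meeting all the $A_j$. In the minimal subtree containing $t_1,t_2,t_3$, any two adjacent bags share a transversal. Either some $t_i$ has two neighbours in this subtree, and its bag contains only one transversal, or some node has three neighbours, and its bag contains at most two transversals. In both cases a transversal lies in three bags, a contradiction.
\end{proof}

The following facts are standard. Item (a) is from~\cite{RS}, and (c) is due to Fraigniaud and Nisse~\cite{FN}. For (b), choose a bag for each vertex of $Y$, close the chosen nodes under lowest common ancestors, and take the union of their bags.

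\begin{lemma}\label{lem:tw}
Let $G$ have a tree decomposition of width at most $w$.
\begin{description}
\item[(a)] A collection of connected sets with no $m$ pairwise disjoint members is hit by the union of at most $m-1$ bags.
\item[(b)] Every $Y\subseteq V(G)$ is contained in a set $X$ with $|X|\leq 2(w+1)|Y|$ such that each component of $G-X$ has at most $2(w+1)$ neighbours.
\item[(c)] If $G$ is connected, one can compute in polynomial time a tree decomposition of width at most $w$ such that, on either side of any edge of the tree, the union of the bags is connected.
\end{description}
\end{lemma}

\subsection{Transductions}

A \emph{transduction} first makes a fixed number of copies of its input graph and links the copies of each vertex. It then colours the vertices arbitrarily from a fixed finite palette, redefines adjacency by a fixed first-order formula, and outputs any induced subgraph. A class $\cC$ is a transduction of $\cH$, or $\cH$ \emph{transduces} $\cC$, if one transduction can produce all graphs of $\cC$ from graphs of $\cH$. This relation is transitive. The \emph{half-graph} of order $m$ has vertices $a_1,\dots,a_m,b_1,\dots,b_m$ and edges $a_ib_j$ for $i\leq j$. We need two known results.

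\begin{theorem}[{\cite[Section 3]{GGJPT}}]\label{thm:models}
Let $\cH$ have bounded treewidth and let $\cC$ be weakly sparse. Then $\cC$ is a transduction of $\cH$ if and only if, for some $d$, every graph of $\cC$ has a $d$-model in a graph obtained from a member of $\cH$ by adding a universal vertex.
\end{theorem}

This is proved in~\cite{GGJPT} for all $\cH$ of bounded expansion, with radius in place of diameter. It implies that $\cH$ transduces the class of subgraphs of its members.

\begin{theorem}[\cite{NOPRS,SBE}]\label{thm:sparsify}
A class $\cC$ is a transduction of a class of bounded treewidth if and only if it has bounded cliquewidth and does not transduce the half-graphs. In this case, there is a class $\cD$ of bounded treewidth such that $\cC$ and $\cD$ transduce each other.
\end{theorem}

The first sentence is from~\cite{NOPRS}. For the second, it is shown in~\cite{SBE} that every transduction of a class of bounded expansion is transduction-equivalent to a class $\cD$ of bounded expansion. Here $\cD$ inherits bounded cliquewidth from $\cC$~\cite{CE}. Being weakly sparse, it has bounded treewidth~\cite{GW}.

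\section{Replacing the obstructions by operators}\label{sec:operators}

Subdivisions of iterated fans are inconvenient in an induction, because the path leading to a piece may cross other pieces. We replace them by a looser notion and show that little is lost. This section makes no assumption on treewidth.

\subsection{Families and operators}

A \emph{family} in $G$ is a collection $\cF$ of connected sets such that every connected superset of a member is a member. We write $\All$ for the family of all connected sets. For a vertex $v$, the family $\cF_v$ consists of the members of $\cF$ that contain a neighbour of $v$.

Fix an integer $n\geq2$. We define \emph{operators}, which map families to families, and we write $O^i$ for the $i$-th iterate of $O$. For a connected set $W$:
\begin{itemize}
\item $W\in\Pair(\cF)$ if $W$ contains two disjoint members of $\cF$;
\item $W\in\Tri(\cF)$ if $W$ contains three pairwise disjoint members of $\cF$, any two of which lie in the same component of $W$ minus the third;
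\item given an operator $O$, we let $W\in O^+(\cF)$ if $W$ contains a vertex $v$ and a member of $O^n(\cF_v)$ that avoids $v$.
\end{itemize}
We set
\[
\Phi_0=\Pair,\quad \Phi_{k+1}=\Phi_k^+,\qquad \Psi_1=\Tri,\quad \Psi_{k+1}=\Psi_k^+ .
\]
Only these operators and their compositions are used. Their dependence on $n$ is left implicit. The next observation follows by induction on the definitions.

\begin{observation}\label{obs:op}
Each of these operators $O$ satisfies $O(\cF)\subseteq\Pair(\cF)\subseteq\cF$. Whether $W\in O(\cF)$ depends only on $G[W]$ and on the members of $\cF$ contained in $W$, and it remains true when members are added.
\end{observation}

\begin{observation}\label{obs:tri}
We have $O^+(\cF)\subseteq\Tri(\cF)$.
\end{observation}

\begin{proof}
As $n\geq2$, a member of $O^n(\cF_v)$ that avoids $v$ contains four disjoint members of $\cF_v$. Any two of them are connected through $v$.
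\end{proof}

\subsection{From operators to subdivisions}

Let $X$ be a gadget. A \emph{copy of $X$ over $\cF$} is a subgraph $S$ of $G$ that is a subdivision of $X$, together with pairwise disjoint sets $M_e\in\cF$, one for each exit $e$, such that $M_e\cap V(S)=\{e\}$. An \emph{access path} is a path, possibly trivial, that ends at the root of $S$ and is otherwise disjoint from $S$ and from all the $M_e$.

Let $X\re{\cF}$ consist of the connected sets $W$ such that, for \emph{every} $x\in W$, the graph $G[W]$ contains a copy of $X$ over $\cF$ with an access path starting at $x$. This is a family: from a vertex of a connected superset, first follow a shortest path to $W$. It grows with $\cF$. Moreover,
\begin{equation}\label{eq:comp}
X\re{X'\re{\cF}}\subseteq (X\circ X')\re{\cF},
\end{equation}
since in each $M_e$ we can take a copy of $X'$ with an access path from $e$.

\begin{lemma}\label{lem:fork}
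We have $\Tri(\cF)\subseteq\bB_1\re{\cF}$.
\end{lemma}

\begin{proof}
Let $M_1,M_2,M_3$ witness that $W\in\Tri(\cF)$, and let $x\in W$. A shortest path in $G[W]$ from $x$ to their union ends in $M_1$, say. The component $K$ of $W\setminus(M_2\cup M_3)$ containing $M_1$ contains $x$. As $M_1$ is connected to $M_2$ in $W\setminus M_3$, some $b\in K$ has a neighbour in $M_2$. Likewise, some $c\in K$ has a neighbour in $M_3$. Take a tripod for $x,b,c$ in $K$, and extend its last two paths by one edge into $M_2$ and $M_3$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $W\in\Pair^i(\cF)$ and $y\in W$. Then $W$ contains pairwise disjoint members $M_0,\dots,M_i$ of $\cF$ such that $y\in M_0$ and consecutive sets are joined by an edge.
\end{lemma}

\begin{proof}
For $i=0$, take $M_0=W$. Otherwise, $W$ contains disjoint $W_1,W_2\in\Pair^{i-1}(\cF)$. A shortest path in $G[W]$ from $y$ to their union ends in $W_1$, say. Let $M_0$ be the component of $W\setminus W_2$ containing $y$ and $W_1$. It belongs to $\cF$ and has a neighbour $y'\in W_2$. Apply induction to $W_2$ and $y'$.
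\end{proof}

\begin{lemma}\label{lem:fan}
If $n\geq4m$, then $\Phi_1^2(\cF)\subseteq\bF_{1,m}\re{\cF}$.
\end{lemma}

\begin{proof}
Let $W\in\Phi_1^2(\cF)$ and $x\in W$. By \cref{obs:tri}, $W\in\Phi_1(\Tri(\cF))$. By \cref{lem:chain}, there are a vertex $v\in W$ and a chain of $n+1$ disjoint members of $\Tri(\cF)$ in $W\setminus\{v\}$, each containing a neighbour of $v$. Follow a shortest path from $x$ to the union of $\{v\}$ and these sets. If it ends in one of the sets, continue through that set to $v$. The resulting path meets at most one set, so it avoids $2m$ consecutive sets $M_1,\dots,M_{2m}$. It will be the access path.

Choose $a_i,b_i\in M_i$ so that $b_ia_{i+1}$ is an edge for all $i<2m$. For odd $i$, let $c_i\in M_i$ be a neighbour of $v$. Take a tripod for $a_i,b_i,c_i$ in $M_i$, and add the edge $c_iv$.

For even $i$, let $N_1,N_2,N_3\in\cF$ witness that $M_i\in\Tri(\cF)$. Take shortest paths in $G[M_i]$ from $a_i$ and from $b_i$ to their union. One of the three sets, say $N_3$, is avoided by both paths. As $N_1$ and $N_2$ lie in the same component $K$ of $M_i\setminus N_3$, we have $a_i,b_i\in K$. Some $c_i\in K$ has a neighbour in $N_3$. Take a tripod for $a_i,b_i,c_i$ in $K$, and add an edge from $c_i$ into $N_3$.

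Link the tripods by the edges $b_ia_{i+1}$, and discard the legs towards $a_1$ and $b_{2m}$. We obtain a copy of $\bF_{1,m}$ over $\cF$ with root $v$, in which the centres of the tripods are $p_1,q_1,\dots,p_m,q_m$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $n\geq2m+2$. Suppose that $O(\cG)\subseteq\Tri(\cG)$ and $O^2(\cG)\subseteq X\re{\cG}$ for all families $\cG$. Then $O^+(\cF)\subseteq\cone(X^m)\re{\cF}$.
\end{lemma}

\begin{proof}
Let $W\in O^+(\cF)$ and $x\in W$. There are $v\in W$ and disjoint sets $W_1,W_2\in O^{n-1}(\cF_v)$ in $W\setminus\{v\}$. Both contain a neighbour of $v$. As in the previous proof, some $x$-$v$ path of $G[W]$ avoids one of them, say $W_2$. By the assumptions, \eqref{eq:comp}, and \cref{lem:fork},
\[
W_2\in O^{2m}(O(\cF_v))\subseteq X^m\re{O(\cF_v)}\subseteq (X^m\circ\bB_1)\re{\cF_v}.
\]
Take a copy of $X^m\circ\bB_1$ over $\cF_v$ in $G[W_2]$. From each exit $e$ of $X^m$, two paths lead to exits $e',e''$ of this copy. Extend the first path through $M_{e'}$ to $v$, and keep $e''$ as an exit, with its set $M_{e''}$. This gives a copy of $\cone(X^m)$ over $\cF$ with root $v$. The $x$-$v$ path is an access path.
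\end{proof}

\begin{proposition}\label{prop:extract}
Let $n\geq4m$. If $k\geq1$ and $\Phi_k(\All)\neq\varnothing$, then $F_{k,m}$ is a topological minor of $G$. If $k\geq2$ and $\Psi_k(\All)\neq\varnothing$, then $B_{k,m}$ is a topological minor of $G$.
\end{proposition}

\begin{proof}
Start from \cref{lem:fan,lem:fork} and apply \cref{lem:cone} repeatedly, using \cref{obs:tri} and $O^2(\cG)\subseteq O(\cG)$. This gives $\Phi_k(\cF)\subseteq\bF_{k,m}\re{\cF}$ and $\Psi_k(\cF)\subseteq\bB_{k,m}\re{\cF}$ for all $k\geq2$.

If $\Phi_1(\All)\neq\varnothing$, \cref{lem:chain} gives a vertex $v$ and a chain of $n+1$ connected sets in $G-v$, each containing a neighbour of $v$. One tripod in each set yields a subdivided $(n+1)$-fan, and hence a subdivision of $F_{1,m}$.
\end{proof}

\subsection{From subdivisions to operators}

\begin{proposition}\label{prop:force}
Let $m\geq2^n$. If $G$ contains a subdivision of the gadget $\bF_{k,m}$ with $k\geq1$, then $\Phi_k(\All)\neq\varnothing$. If it contains a subdivision of $\bB_{k,m}$ with $k\geq2$, then $\Psi_k(\All)\neq\varnothing$.
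\end{proposition}

\begin{proof}
Say that $X$ \emph{forces} $O$ if $V(S)\cup\bigcup_e M_e\in O(\cF)$ for every copy of $X$ over any family $\cF$. Every gadget forces the identity. If $X$ forces $O$ and $X'$ forces $O'$, then $X\circ X'$ forces $O\circ O'$. Indeed, each copy of $X'$ together with its sets is a member of $O'(\cF)$.

The gadget $\bB_1^2$ forces $\Tri$, because it has four exits and stays connected when one is deleted. The gadget $\bF_{1,m}$ forces $\Phi_1$. To see this, delete the root $v$ of a copy, and cut the path just before each of $p_2,\dots,p_m$. We obtain $m$ disjoint members of $\cF_v$, with an edge between consecutive ones. The union of $2^n$ consecutive ones belongs to $\Pair^n(\cF_v)$.

Finally, suppose that $X^2$ forces $O$. Since $m\geq2n$, the gadget $X^m$ forces $O^n$. Consider a copy of $\cone(X^m)$ over $\cF$, with root $v$. For each exit $e$ of $X^m$, take the union of the $e$-$v$ path without $v$, the pendant path at $e$, and the member of $\cF$ at its end. These unions turn the subdivision of $X^m$ into a copy over $\cF_v$ that avoids $v$. Hence $\cone(X^m)$ forces $O^+$.

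By induction, $\bF_{k,m}$ forces $\Phi_k$ and $\bB_{k,m}$ forces $\Psi_k$ for the stated values of $k$. Take $\cF=\All$ and $M_e=\{e\}$.
\end{proof}

\section{Structure theorems}\label{sec:structure}

We now build layouts in graphs of bounded treewidth. The induction needs a more general task: lay out enough of a connected set $C$ that no remaining component belongs to a given family.

\subsection{Partial layouts}

Let $\cH$ be the host class $\cT_k$ or $\cS_k$. An \emph{$\cH$-digraph} is an acyclic digraph with out-degrees at most $k$ whose underlying graph is in $\cH$. We write $x\to_d y$ if there is a directed path of length at most $d$ from $x$ to $y$.

A \emph{partial layout} of a connected set $C$ consists of a set $Z\subseteq C$ of \emph{placed} vertices, an $\cH$-digraph $D$ on $Z$ and possibly some new nodes, and an \emph{anchor} $a(A)\in V(D)$ for each component $A$ of $C\setminus Z$. It has \emph{cost} $d$ if:
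\begin{description}
\item[(L1)] for each edge $uv$ of $G[Z]$, we have $u\to_d v$ or $v\to_d u$;
\item[(L2)] for each component $A$ of $C\setminus Z$, we have $|N(A)\cap Z|\leq d$, and $a(A)\to_d z$ for all $z\in N(A)\cap Z$.
\end{description}
It is \emph{shallow} if moreover:
\begin{description}
\item[(L3)] $D$ has a \emph{root} $r$ such that $x\to_d r$ for all nodes $x$.
\end{description}
As $D$ is acyclic, the root has out-degree $0$. The partial layout \emph{clears} a family $\cF$ if no component of $C\setminus Z$ belongs to $\cF$.

\begin{observation}\label{obs:path}
Any nonempty $Z\subseteq C$ can be placed by a shallow partial layout of cost $|Z|$.
\end{observation}

Indeed, take a directed path on $Z$ and put all anchors at its first node.

We say that $\cH$ \emph{handles} an operator $O$ if, for all $w$ and $n$, there is $d$ with the following property. For every graph $G$ of treewidth at most $w$, every family $\cF$ in $G$, and every $C\in\cF\setminus O(\cF)$, there is a partial layout of $C$ of cost $d$ that clears $\cF$. If this layout can be taken shallow, $\cH$ handles $O$ \emph{shallowly}. Such a layout places at least one vertex, because $C\in\cF$.

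\begin{theorem}\label{thm:structure}
The class $\cT_k$ handles $\Phi_k$ for all $k\geq1$. The class $\cS_k$ handles $\Psi_k$ for all $k\geq2$.
\end{theorem}

\subsection{The two base cases}

\begin{lemma}\label{lem:base-pair}
The class $\cT_1$ handles $\Pair$ shallowly.
\end{lemma}

\begin{proof}
No two members of $\cF$ in $C$ are disjoint. By \cref{lem:tw}(a), one bag of a decomposition of $G[C]$ of width at most $w$ hits them all. Apply \cref{obs:path} to this bag.
\end{proof}

For $\Tri$, we will hit the family by a path decomposition, and then encode it in an outerplanar digraph. Two arcs on a set of integers \emph{cross} if their ends are four distinct points that alternate.

\begin{lemma}\label{lem:intervals}
Let $J$ be a finite interval of integers, with a collection of subintervals that covers each point at most $p$ times. There is a digraph on $J$ with out-degrees at most $2$, whose arcs point to smaller integers and do not cross, such that:
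\begin{itemize}
\item $i\to_{p+1}\min J$ for all $i\in J$;
\item $i\to_{(p+1)^2}\min I$ for every interval $I$ of the collection and all $i\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=\min J$. If $p=0$, add an arc to $r$ from every other point. Suppose that $p\geq1$. We cut $J\setminus\{r\}$ into blocks from left to right. The block starting at $s$ ends at the largest right end of an interval containing $s$, or at $s$ if there is no such interval. An interval that contains the first point of a block ends in this block, so each interval meets at most two blocks.

Restrict the intervals to a block, and discard the restrictions equal to the whole block. Each point is now covered at most $p-1$ times, so we can apply induction in each block. Then add the arcs from $s$ to $s-1$ and from $s$ to $r$, for the first point $s$ of each block. These points had out-degree $0$, and no crossing is created.

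Every point other than $r$ reaches the first point of its block within $p$ steps, and so reaches $r$ within $p+1$ steps. Now let $i\in I$ with $\min I\neq r$. If $i$ and $\min I$ are in the same block, then $i\to_{p^2}\min I$. This follows by induction if the restriction of $I$ was kept, and otherwise because $\min I$ is the first point of the block. If $i$ is in the next block, with first point $s$, then $i\to_{p+1}s-1$. The point $s-1$ lies in $I$ and in the block of $\min I$. The total length is at most $p+1+p^2\leq(p+1)^2$.
\end{proof}

\begin{lemma}\label{lem:base-tri}
The class $\cS_2$ handles $\Tri$ shallowly.
\end{lemma}

\begin{proof}
Let $C\in\cF\setminus\Tri(\cF)$, and take a decomposition of $G[C]$ as in \cref{lem:tw}(c), with tree $T$. For a member $M\subseteq C$ of $\cF$, let $T_M$ be the subtree of nodes whose bags meet $M$. Let $P$ be a minimal subtree of $T$ that meets every $T_M$.

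Suppose that $P$ has three leaves $\ell_1,\ell_2,\ell_3$, and let $e_i$ be the edge of $P$ at $\ell_i$. By minimality, there are members $M_i$ such that $T_{M_i}$ meets $P$ only in $\ell_i$. The subtree $T_{M_i}$ lies on the side of $e_i$ containing $\ell_i$. The union of the bags on the other side is connected, avoids $M_i$, and contains the other two members. Thus $C\in\Tri(\cF)$, a contradiction.

Hence $P$ is a path. The union $Z$ of its bags hits all members of $\cF$ in $C$. The bags of $P$ form a path decomposition of $G[Z]$. For each component $A$ of $C\setminus Z$, the nonempty set $N(A)\cap Z$ lies in one bag of $P$.

Order $Z$ as $z_1,z_2,\dots$ by first appearance along $P$. Let $I_j$ be the set of indices $i\geq j$ such that $z_j$ lies in the first bag containing $z_i$. It is an interval with minimum $j$, and each index is covered at most $w+1$ times. Let $D$ be the digraph on $Z$ given by \cref{lem:intervals} with $p=w+1$. It is acyclic, and it is outerplanar because its arcs do not cross.

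If $z_j$ and $z_i$ share a bag and $j\leq i$, then $i\in I_j$, so $z_i\to_d z_j$ for $d=(w+2)^2$. This gives (L1). It gives (L2) if we let $a(A)$ be the last vertex of $N(A)\cap Z$. Finally, (L3) holds with root $z_1$.
\end{proof}

\subsection{Lifting}

The next lemma is the main step. We stack shallow layouts along a tree, joining them by single arcs. Such arcs keep the digraph in the host class, but each one makes the way back to earlier vertices longer. We must therefore ensure that a placed vertex loses all its neighbours in the current component after a bounded number of layouts. The definition of $O^+$ provides the required measure of progress.

\begin{lemma}\label{lem:lift}
If a host class $\cH$ handles $O$ shallowly, then it handles $O^+$.
\end{lemma}

\begin{proof}
Fix $w$ and $n$, let $d$ be the cost provided for $O$, and let $C\in\cF\setminus O^+(\cF)$. For $A\subseteq C$, write $N_C(A)=N(A)\cap C$. Set
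\[
s=2(w+1),\qquad d^*=s(snd+1),\qquad L=2(sn+1).
\]

We construct a rooted tree of \emph{phases}. A phase has a \emph{territory} $A\in\cF$ with $A\subseteq C$, and a shallow partial layout of $A$ of cost $d^*$ that places at least one vertex. The remaining components of $A$ that belong to $\cF$ are the territories of its children. The other remaining components are \emph{final}. The first phase has territory $C$.

\subparagraph{Choosing the phases.}
Along each branch, phases are grouped into \emph{rounds}, and the first phase starts a round. If a round starts with territory $A_0$, we set $R=N_C(A_0)$. We maintain $|R|\leq s$; initially $R$ is empty.

For a territory $A$ in this round and $v\in R$, the \emph{rank} $\rho_v(A)$ is the number of integers $i\geq0$ with $A\in O^i(\cF_v)$. These families decrease with $i$. We have $A\notin O^n(\cF_v)$, since otherwise $v$ and $A$ would witness $C\in O^+(\cF)$. Hence $\rho_v(A)\leq n$. Ranks do not increase when the territory shrinks. There are two cases.
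\begin{itemize}
\item Some $v\in R$ has $\rho_v(A)=i\geq1$. Let $\cG=O^{i-1}(\cF_v)$, so that $A\in\cG\setminus O(\cG)$. We use a shallow partial layout of $A$ of cost $d$ that clears $\cG$. The rank of $v$ is smaller in every child, and the round continues there.
\item All ranks are $0$. As $A\in\cF$, no vertex of $R$ has a neighbour in $A$. At most $sn$ phases of the first kind precede this phase in its round. By (L2), each of them placed at most $d$ neighbours of $A$, so $|N_C(A)|\leq snd$. Apply \cref{lem:tw}(b) in $G[C]$ to $N_C(A)$ together with one vertex of $A$. We get a set $X$ of size at most $d^*$, and we place $X\cap A$ using \cref{obs:path}. This phase \emph{closes} the round. The remaining components of $A$ are components of $C\setminus X$, so each has at most $s$ neighbours in $C$. Every child starts a new round.
\end{itemize}
Territories shrink strictly, so the construction ends. A round has at most $sn+1$ phases along any branch.

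\begin{claim}\label{claim:age}
If $v$ is placed in a phase $p$ and has a neighbour in the territory of a descendant $q$ of $p$, then $q$ is at most $L$ generations below $p$.
\end{claim}

\begin{claimproof}
Otherwise, the branch from $p$ to $q$ contains a complete round that starts after $p$. All territories of this round on the branch contain the territory of $q$. Hence $v$ belongs to the set $R$ of this round, and it has a neighbour in the territory of the closing phase. This is impossible.
\end{claimproof}

\subparagraph{Assembling the digraph.}
Let $Z$ be the set of all placed vertices. The components of $C\setminus Z$ are the final sets, so $\cF$ is cleared. Each final set keeps the anchor given by the phase that produced it.

Let $D$ be the disjoint union of the digraphs of all phases, with one more arc for each phase other than the first. This arc goes from the root of the phase to the anchor of its territory in the parent phase. Then $D$ is acyclic, and the new arcs leave nodes that had out-degree $0$. By \cref{lem:hosts}, $D$ is an $\cH$-digraph.

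Let $v,p,q$ be as in \cref{claim:age}, with $q\neq p$. From any node of $q$, go to the root of $q$ and follow the new arc. Repeat this until an anchor of $p$ is reached. It is the anchor of a territory containing a neighbour of $v$, so it reaches $v$ by (L2). Thus every node of $q$ reaches $v$ within $L(d^*+1)+d^*$ steps.

The ends of an edge of $G[Z]$ are placed in the same phase, or in two phases one of which descends from the other. A neighbour in $Z$ of a final set produced by $q$ is placed in $q$ or in one of its $L$ nearest ancestors, and each of these phases places at most $d^*$ such neighbours. Hence (L1) and (L2) hold with cost $(L+1)(d^*+1)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:structure}]
By \cref{lem:base-pair,lem:base-tri,lem:lift}, $\cT_1$ handles $\Phi_1$ and $\cS_2$ handles $\Psi_2$. Any partial layout becomes shallow if we add a new node and an arc to it from every other node. This raises out-degrees by one. By \cref{lem:hosts}, if $\cT_k$ handles $\Phi_k$, then $\cT_{k+1}$ handles $\Phi_k$ shallowly. By \cref{lem:lift}, it handles $\Phi_{k+1}$. The same argument applies to $\cS_k$ and $\Psi_k$.
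\end{proof}

\section{Lower bound}\label{sec:lower}

We now show that the operators defeat every model in the corresponding host class. The neighbours of an apex $v$ are mapped to a bounded number of breadth-first layers of the host. If $O$ is iterated often enough, some group of iterations is confined to one layer, and a layer belongs to the previous level of the hierarchy.

\begin{proposition}\label{prop:lower}
Let $d\geq1$ and $n\geq d(3d+5)$. If $G$ has a $d$-model in a graph of $\cT_k$ with $k\geq1$, then $\Phi_k(\All)=\varnothing$. If $G$ has a $d$-model in a graph of $\cS_k$ with $k\geq2$, then $\Psi_k(\All)=\varnothing$.
\end{proposition}

A set $U\subseteq V(H)$ is \emph{convex} if it contains every induced path of $H$ with both ends in $U$. Given a model $\eta$ of $G$ in $H$ and a connected set $W$ of $G$, write $\eta(W)=\bigcup_{u\in W}\eta(u)$. This is a connected set of $H$. We call $\eta(W)\cap U$ the \emph{trace} of $W$. By convexity, a nonempty trace is connected. Let $\cF(U)$ be the family of connected sets of $G$ with nonempty trace.

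By \cref{lem:hosts}, \cref{prop:lower} follows from the next lemma with $U=V(H)$.

\begin{lemma}\label{lem:lower}
Let $d\geq1$ and $n\geq d(3d+5)$. Let $\eta$ be a $d$-model of $G$ in a chordal graph $H$, and let $U$ be convex in $H$. Suppose that either
\begin{itemize}
\item $O=\Phi_j$ with $j\geq0$, and $H[U]$ has no $K_{j+2}$ minor; or
\item $O=\Psi_j$ with $j\geq1$, and $H[U]$ has no $K_{j+2}$ minor and no $K^*_{j,3}$ minor.
\end{itemize}
Then $O^d(\cF(U))=\varnothing$. If $O$ is neither $\Phi_0$ nor $\Psi_1$, then already $O(\cF(U))=\varnothing$.
\end{lemma}

\begin{proof}
We use induction on $j$.

\subparagraph{The operator $\Pair$.}
Here $H[U]$ has no edges, so the trace of a set $W\in\Pair^d(\cF(U))$ is a single vertex $x$. The set $W$ contains $2^d>d$ disjoint sets with trace $\{x\}$. This contradicts the definition of a $d$-model.

\subparagraph{The operator $\Tri$.}
Here $H[U]$ is a disjoint union of paths. We show by induction on $i$ that each $W\in\Tri^i(\cF(U))$ has a vertex $x\in U$ that lies in $\eta(u)$ for at least $i+1$ vertices $u\in W$. For $i=d$ this is impossible.

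The case $i=0$ is the definition of $\cF(U)$. For $i\geq1$, take witnesses $W_1,W_2,W_3\in\Tri^{i-1}(\cF(U))$, with vertices $x_1,x_2,x_3$ given by induction. The trace of $W$ is a path. We may assume that $x_2$ lies on its subpath from $x_1$ to $x_3$. The component of $W\setminus W_2$ containing $W_1$ and $W_3$ has a connected trace, which contains $x_1$ and $x_3$, and therefore $x_2$. So $x_2\in\eta(u)$ for one more vertex $u$, outside $W_2$.

\subparagraph{The inductive step.}
Let $O=Q^+$, where $Q$ is $\Phi_{j-1}$ or $\Psi_{j-1}$. Suppose that $O(\cF(U))$ is nonempty. Then there are a vertex $v$ and a set $W\in Q^n(\cG)$, where $\cG=\cF(U)_v$.

For each $M\in\cG$ with $M\subseteq W$, choose a neighbour $u\in M$ of $v$ and a vertex $y_M\in\eta(u)$. Let $P_M$ be a shortest path in $H[\eta(M)]$ from $y_M$ to $U$, and let $x_M$ be its end in $U$. Put $r=x_W$. Going through $\eta(v)$, we can join $y_W$ to $y_M$ by a path of length at most $3d+2$. The vertices of this path, of $P_W$, and of $P_M$ contain an induced path from $r$ to $x_M$. By convexity, this induced path lies in $U$. As $P_W$ and $P_M$ each have only one vertex in $U$, its length is at most $3d+4$.

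Let $L_i$ be the set of vertices at distance $i$ from $r$ in $H[U]$. The \emph{depth} of $M$ is the least $i$ such that its trace meets $L_i$. We have shown that every member of $\cG$ contained in $W$ has depth at most $3d+4$.

For $0\leq a\leq3d+5$, let $\delta_a$ be the maximum depth of a member of $Q^{da}(\cG)$ contained in $W$. Such a member exists, namely $W$. The sequence $(\delta_a)$ is nonincreasing and takes values in $\{0,\dots,3d+4\}$. Hence $\delta_a=\delta_{a+1}=i$ for some $a$ and $i$. Let $W'\subseteq W$ be a member of $Q^{d(a+1)}(\cG)$ of depth $i$. A member of $Q^{da}(\cG)$ contained in $W'$ has depth at least $i$ and at most $\delta_a=i$, so its trace meets $L_i$.

Let $H'=H-(L_0\cup\dots\cup L_{i-1})$. Since $W'$ has depth $i$, the restriction of $\eta$ is a $d$-model of $G[W']$ in the chordal graph $H'$. For this model, \cref{obs:op} gives $W'\in Q^d(\cF(L_i))$. To contradict the induction hypothesis, it remains to check its assumptions for $L_i$. They are clear if $i=0$, as $L_0=\{r\}$, so let $i\geq1$.

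Contracting $L_0\cup\dots\cup L_{i-1}$ shows that $H[L_i]$ with an added universal vertex is a minor of $H[U]$. Thus $H[L_i]$ has no $K_{j+1}$ minor and, if $O=\Psi_j$, no $K^*_{j-1,3}$ minor.

An induced path of $H'$ with both ends in $L_i$ lies in $U$, and hence in $L_i\cup L_{i+1}\cup\cdots$. If it leaves $L_i$, it has a subpath with distinct nonadjacent ends $x,y\in L_i$ and with interior in the layers beyond $L_i$. A shortest $x$-$y$ path with interior in $L_0\cup\dots\cup L_{i-1}$ completes an induced cycle of length at least $4$. As $H$ is chordal, this is impossible. So $L_i$ is convex in $H'$.
\end{proof}

\section{Corollaries}\label{sec:coro}

We write the proofs for $\cT_k$, $\Phi_k$, and $F_{k,m}$. They apply word for word to $\cS_k$, $\Psi_k$, and $B_{k,m}$ with $k\geq2$.

\begin{proof}[Proof of \cref{thm:obs}]
\leavevmode
\begin{description}
\item[(i) $\Rightarrow$ (ii)] Let $D$ be a $k$-layout of bandwidth at most $d$, and set $\eta(v)=\{x: x\to_d v\}$. In the underlying graph of $D$, this set induces a connected subgraph of diameter at most $2d$. Each node lies in at most $1+k+\dots+k^d$ of these sets. The sets of adjacent vertices intersect.

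\item[(ii) $\Rightarrow$ (iii)] Let $G$ have a $d$-model in $H\in\cT_k$. In a tree decomposition of $H$ of width at most $k$, replace each bag by the vertices of $G$ whose sets meet it. This shows that $G$ has treewidth less than $d(k+1)$, so it excludes all large walls.

Let $n=2d(6d+5)$ and $m\geq2^n$, and suppose that $G$ contains a subdivision of $F_{k,m}$. Take this subgraph and add back the exits, giving each exit the set of its neighbour. No vertex receives two exits, so we obtain a subdivision of $\bF_{k,m}$ with a $2d$-model in $H$. This contradicts \cref{prop:force,prop:lower}. Thus (iii) holds for all sufficiently large $m$.

\item[(iii) $\Rightarrow$ (i)] The graphs of $\cC$ have treewidth at most some $w$. Let $n=4m$ and $G\in\cC$. By \cref{prop:extract}, $\Phi_k(\All)=\varnothing$. By \cref{thm:structure}, each component of $G$ has a partial layout of bounded cost that clears $\All$. Such a layout places every vertex of the component. The disjoint union of these digraphs is a $k$-layout of $G$ of bounded bandwidth.\qedhere
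\end{description}
\end{proof}

\begin{proof}[Proof of \cref{thm:sparse}]
\leavevmode
\begin{description}
\item[(i) $\Leftrightarrow$ (ii)] Consider a $d$-model of $G$ in $H$ plus a universal vertex. Deleting the at most $d$ vertices of $G$ whose sets contain the universal vertex leaves a $d$-model in $H$. Conversely, a model of $G-X$ in $H$ extends to $G$ by mapping every vertex of $X$ to the universal vertex. The equivalence follows from \cref{thm:models,thm:obs}.

\item[(ii) $\Rightarrow$ (iii)] By the previous proof, the graphs $G-X$ have bounded treewidth and exclude $F_{k,m}$ for all large $m$. So $\cC$ has bounded treewidth. If $m>d$, then $X$ cannot meet $m$ disjoint subdivisions of $F_{k,m}$.

\item[(iii) $\Rightarrow$ (ii)] The class has treewidth at most some $w$, and $F_{k,m}$ is connected. By \cref{lem:tw}(a), at most $(m-1)(w+1)$ vertices hit all its subdivisions. Apply \cref{thm:obs} to the graphs that remain.\qedhere
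\end{description}
\end{proof}

\begin{proof}[Proof of \cref{thm:dense}]
\leavevmode
\begin{description}
\item[($\Rightarrow$)] Let $\cC$ be a transduction of $\cT_k$. The first two conditions follow from \cref{thm:sparsify}. Suppose that the third fails. Then $\cT_k$ transduces a class consisting of one subdivision of $mF_{k,m}$ for each $m$. In these graphs, only roots of fans and cones have degree more than $3$, and no two such roots are adjacent. The class therefore has no $K_{4,4}$ subgraph. This contradicts \cref{thm:sparse}.

\item[($\Leftarrow$)] Let $\cC$ satisfy the three conditions, and let $\cD$ be given by \cref{thm:sparsify}. By \cref{thm:models}, $\cD$ transduces the subgraphs of its members, and hence so does $\cC$. Thus $\cD$ excludes some $mF_{k,m}$ as a topological minor. It also has bounded treewidth. These two properties are all that the proof of (iii) $\Rightarrow$ (ii) in \cref{thm:sparse} uses. So $\cT_k$ transduces $\cD$, which transduces $\cC$.\qedhere
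\end{description}
\end{proof}

The first two levels have a short description among minor-closed classes. An \emph{apex-forest} is a graph that becomes a forest when one vertex is deleted.

\begin{corollary}\label{cor:minor}
Let $\cC$ be closed under minors and disjoint unions. Then $\cC$ is a transduction of forests if and only if it does not contain all fans. It is a transduction of outerplanar graphs if and only if it does not contain all apex-forests.
\end{corollary}

\begin{proof}
If $\cC$ contains all apex-forests, it contains every $mB_{2,m}$, and \cref{thm:dense} applies. Conversely, suppose that an apex-forest $X$ is not in $\cC$. Then $\cC$ is weakly sparse. As $X$ is planar, it is a minor of all large walls. Every forest is a minor of a large complete binary tree with a leaf in each branch set, so $X$ is also a minor of $B_{2,m}$ for all large $m$. We conclude by \cref{thm:sparse}. The argument for fans is the same, with $F_{1,m}$.
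\end{proof}

In particular, outerplanar graphs transduce every class of bounded pathwidth. This strengthens the result of~\cite{BNOS} for planar graphs. Forests do not suffice, since disjoint unions of fans have pathwidth at most $2$.

Our structure theorem assumes bounded treewidth. For ordinary fans, the decomposition theorem of~\cite{JLP} does not.

\begin{opquestion}
For $k\geq2$, is there a decomposition theorem, with a converse, for graphs that exclude $F_{k,m}$ as a topological minor but may contain large walls?
\end{opquestion}

\section{Implementation}\label{sec:algo}

\begin{proof}[Proof of \cref{thm:algo}]
As in the proof of \cref{thm:obs}, compute $d'$ such that $\tbw_k(G)\leq d$ implies that $G$ has a $d'$-model in a graph of $\cT_k$. Set $w=d'(k+1)$ and $n=d'(3d'+5)$. Using~\cite{Bod}, compute a tree decomposition of width at most $w$. If there is none, then $\tbw_k(G)>d$.

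Every family that occurs in the construction of \cref{sec:structure} is obtained from $\All$ by applying operators and the maps $\cF\mapsto\cF_v$. The number of applications is bounded in terms of $k$ and $n$. Membership of a set in such a family is therefore expressed by a monadic second-order formula of bounded length, with at most $k$ vertices as parameters. By Courcelle's theorem~\cite{CE}, it can be tested in FPT linear time.

If a component of $G$ belongs to $\Phi_k(\All)$, then $\tbw_k(G)>d$ by \cref{prop:lower}. Otherwise, we follow the proof of \cref{thm:structure}. Ranks are computed by membership tests. The set $Z$ of \cref{lem:base-pair} is found by trying every bag and testing the remaining components. For $\stbw_k$, the set $Z$ of \cref{lem:base-tri} is found in the same way by trying every path of the decomposition tree. All other steps take polynomial time.

At each of the at most $k$ levels of the recursion, the phases place disjoint nonempty sets. There are thus at most $k|V(G)|$ phases in total. The bounds in \cref{lem:base-pair,lem:base-tri,lem:lift} define a computable function $g$.
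\end{proof}

\begin{opquestion}
For fixed $k\geq2$, can $\tbw_k$ be approximated in FPT linear time, as it is for $k=1$ in~\cite{JLP}?
\end{opquestion}

\end{document}
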